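# A nonlinear Riemann–Hilbert correspondence for systems with dense Stokes directions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the analytic moduli of nonlinear irregular singular systems that have an integrable formal model with a rank two lattice of exponents. The exponents may surround the origin, and the Stokes directions are dense.

We apply this to non-autonomous Hamiltonian systems with two degrees of freedom and to resonant vector fields in $\mathbb C^3$ whose eigenvalues surround the origin. In the Hamiltonian case, our condition on the exponents is sharp.

## 1. Introduction

This paper extends the Martinet–Ramis classification [MR1, MR2] to systems whose exponents lie in no half-plane. The problem is stated in §1.1 and its history in §1.2. The method is explained in §1.3, the general theorem in §1.4, and the two applications in §1.5 and §1.6.

### 1.1. The classification problem

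Consider a system $dy/dz=z^{r-1}F(1/z,y)$, with $F$ holomorphic and $r\ge1$, which is formally equivalent to a model $X_0$. There are three classical questions.

- Is it conjugate to $X_0$ on sectors in $z$, for $y$ in a neighborhood independent of $z$?
- Do the transition maps between sectors determine its analytic class?
- Which transition maps occur?

Martinet and Ramis answered them for one unknown. We consider systems whose exponentials are, to leading order, $\exp((k_1\lambda_1+k_2\lambda_2)z^r/r)$, where $k\in\mathbb Z^2$ and $\lambda_1/\lambda_2\notin\mathbb R$. In every sector, infinitely many of these pass from growth to decay.

### 1.2. Earlier work

Stolovitch [St2] treated irregular systems and one-resonant vector fields in any dimension. His sectorial normalization assumes that the eigenvalues lie in a closed half-plane; see [BS, §2]. Chatal–Stolovitch [CS] obtained a version for biholomorphisms with eigenvalues on the unit circle.

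Two opposite exponents were treated by Yoshida [Yo], Takano [Ta] and Bittmann [Bi]. Klimeš [Kl] treated general Hamiltonian systems with one degree of freedom and $r=1$. With two degrees of freedom, Shimomura [Shi] constructed a three-parameter family of solutions of a degenerate Garnier system.

Costin [Co] summed the transseries formed from decaying exponentials. Écalle [Ec] defined holomorphic invariants of resonant systems in any dimension, order by order in the integration constants. Our results concern convergence on a full neighborhood and the exact range of the invariants. To our knowledge, these were not known in the two cases of §1.5 and §1.6.

### 1.3. Main idea

Take $r=1$. The linearized conjugacy problem consists of the equations
$$u_k'+(k_1\lambda_1+k_2\lambda_2)u_k=f_k,\qquad k\in\mathbb Z^2.$$
Use $\nu_i=\operatorname{Re}(\lambda_iz)$ as real coordinates, and work on the quadrant $\nu_1,\nu_2>R$. If some $k_i\le0$, we integrate from infinity, parallel to an edge. Otherwise both $k_i$ are at least $1$, and we integrate from the vertex with a uniform exponential gain. So a sector with edges rational in $\nu$ gives bounds independent of $k$.

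The resulting conjugacies are not unique. We make them canonical by factorizing their transition maps according to a partition of $\mathbb Z^2$ into cones.

Groups of torus automorphisms supported in cones, their analytic factorization, and the bundles glued from them appear in Kontsevich–Soibelman [KS]. In the linear setting, Shamoto [Sha] splits cocycles of convergent exponential series over half circles. Lemma 2.3 and Corollary 3.5 use these techniques.

### 1.4. The correspondence

Our models have the form $X_0=a(z,y)\cdot y$. The dot denotes a linear action of the Lie algebra of $(\mathbb C^*)^2$, and $a$ is invariant (§3.1).

Let $\sigma_1,\dots,\sigma_4$ be half-open quadrants partitioning $\mathbb Z^2\setminus\{0\}$, and put $\sigma_{j+4}=\sigma_j$. For germs at $y=0$, let $G_\sigma$ consist of all maps $\mathrm{id}+\gamma$, where $\gamma$ is a convergent power series with weights in $\sigma$.

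**Theorem 1.1** (Theorems 3.6 and 3.8). *A system of formal type $X_0$ has canonical normalizations on $4r$ sectors. Their transition maps give a bijection*
$$\{\text{systems of type }X_0\}/\text{gauge equivalence}\ \xrightarrow{\ \sim\ }\ \prod_{j=1}^{4r}G_{\sigma_j}.$$

### 1.5. Hamiltonian systems

Let $H=\sum_{i\ge0}H_i(q,p)z^{r-1-i}$ be a convergent Hamiltonian with $n$ degrees of freedom. Assume that $H_0$ has an equilibrium at $0$ with nonzero eigenvalues $\pm\lambda_1,\dots,\pm\lambda_n$. Put $I_i=q_ip_i$.

**Theorem 1.2** (Theorems 5.4 and 5.5).

1. *Let $n=2$ and $\lambda_1/\lambda_2\notin\mathbb R$. On sectors covering all directions, $H$ is symplectically conjugate to a normal form $\sum_{i=0}^rh_i(I)z^{r-1-i}$. The symplectic gauge classes with a given normal form are in bijection with*
$$\big(\mathbb C\{q,p\}/\mathbb C\{I_1,I_2\}\big)^r.$$
2. *If $\lambda_1,\dots,\lambda_n$ are linearly dependent over $\mathbb R$, some $H$ with these exponents has a quadratic formal normal form but is conjugate to it on no sector.*

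Together with the case $n=1$, this shows that sectorial normalization holds for all Hamiltonians with given exponents exactly when the exponents are linearly independent over $\mathbb R$.

### 1.6. Resonant singularities in dimension three

Consider a resonant germ of vector field in $(\mathbb C^3,0)$ such that $0$ lies in the interior of the convex hull of the eigenvalues. Its resonances are generated by one monomial $u$.

If it has a nonconstant formal first integral, Bruno's theorem [Br] gives a convergent normal form. Otherwise its orbital normal form satisfies $\dot u=u^{\kappa+1}$ for some $\kappa\ge1$.

**Theorem 1.3** (Theorem 6.1). *In the second case, the germ is orbitally equivalent to a prepared field. For a fixed normal form, the classes of prepared fields under orbital equivalences whose linear part is diagonal and preserves $u$ are in bijection with*
$$\Big(\prod_{j=1}^{4\kappa}G_{\sigma_j}\Big)\Big/(\mathbb C^*)^2 .$$
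*Here $G_\sigma$ consists of the maps $y_i\mapsto y_i(1+\sum_{k\in\sigma}c_{i,k}y^k)$, $i=1,2$, with exponentially bounded coefficients.*

### 1.7. Further directions

We do not study Borel transforms, and we do not compute the invariants for Garnier systems. Theorem 1.2 (2) shows that an extension to lattices of higher rank needs additional hypotheses.

### 1.8. Contents of the paper

Weights and the groups $G_\sigma$ are introduced in §2. The correspondence is constructed in §3 and shown to be bijective in §4. The applications occupy §5 and §6. Appendix A contains the sectorial estimates.

## 2. Preliminary

### 2.1. Weights

Put $L=\mathbb Z^2$ and $\langle k,w\rangle=k_1w_1+k_2w_2$. Fix $m_1,\dots,m_N\in L$. For $w\in\mathbb C^2$ and $y\in\mathbb C^N$, set
$$w\cdot y=(\langle m_i,w\rangle y_i)_i,\qquad e^w\cdot y=(e^{\langle m_i,w\rangle}y_i)_i .$$
Imaginary $w$ give an action of a compact torus $T$. Fix a $T$-orbit $K$, for instance $\{0\}$. Let $B_\rho$ be its $\rho$-neighborhood in the maximum norm.

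A function or differential form $f$ has *weight* $k$ if $(e^w)^*f=e^{\langle k,w\rangle}f$. A $\mathbb C^N$-valued map $v$ has weight $k$ if
$$v(e^w\cdot y)=e^{\langle k,w\rangle}e^w\cdot v(y).$$
These identities are required for imaginary $w$, and they persist for small complex $w$. Functions of weight $0$ are called *invariant*. Averaging over $T$ gives the decomposition $f=\sum_kf_k$ into weights.

On a $T$-invariant open set $\Omega\subset P\times B_\rho$, with $P\subset\mathbb C$ open, we use the submultiplicative norm
$$\|f\|=\sum_k\sup_\Omega|f_k| .$$

**Lemma 2.1.** *Let $F$ be holomorphic on $P\times B_{3\rho}$ with $|F|\le M$, and let $\|v\|,\|v'\|\le\rho/2$. Then $\|F(\cdot,y+v)\|\le CM$, and*
$$F(\cdot,y+v)-F(\cdot,y+v')=\sum_i(v_i-v_i')F^{(i)},\qquad\|F^{(i)}\|\le CM.$$
*The constant $C$ is independent of $F$, $P$ and $\Omega$. If $F$ has weight $k$ and the weights of $v$ lie in a semigroup $\sigma$, then those of $F(\cdot,y+v)-F$ lie in $k+\sigma$.*

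*Proof.* We have $e^w\cdot B_\rho\subset B_{2\rho}$ for small $w$. Hence $\sup_{B_\rho}|f_k|\le e^{-c|k|}\sup_{B_{2\rho}}|f|$ for some $c>0$. Cauchy's inequalities then give $\|\partial_y^\alpha F\|/\alpha!\le CM\rho^{-|\alpha|}$. All assertions follow from the Taylor series $\sum_\alpha\partial_y^\alpha F\,v^\alpha/\alpha!$. ∎

### 2.2. Groups attached to cones

A *cone* $\sigma\subset L$ is the set of nonzero lattice points of a convex cone whose closure contains no line. It is a semigroup, and each of its elements has finitely many decompositions as a sum of elements of $\sigma$.

**Definition 2.2.** Let $G_\sigma$ be the set of formal sums $g=\mathrm{id}+\sum_{k\in\sigma}\gamma_k$. Here the $\gamma_k$ are holomorphic maps of weight $k$ on a common $B_\rho$, and $\sup|\gamma_k|\le M^{|k|}$ for some $M$. For $w\in\mathbb C^2$, put
$$g^w=\mathrm{id}+\sum_{k\in\sigma}e^{-\langle k,w\rangle}\gamma_k .$$

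Call $w$ *deep* if $\operatorname{Re}\langle k,w\rangle\ge t|k|$ on $\sigma$ with $t$ sufficiently large. Then $g^w$ converges and is as close to the identity as we wish. For small $w'$,
$$g^{w+w'}(e^{w'}\cdot y)=e^{w'}\cdot g^w(y).\tag{2.1}$$

By Taylor's formula, the weight $k$ part of $g^w\circ h^w$ is $e^{-\langle k,w\rangle}$ times a finite sum independent of $w$. Evaluation at one deep $w$ bounds these sums exponentially. Thus $(gh)^w=g^w\circ h^w$ defines an associative product on $G_\sigma$.

**Lemma 2.3.** *$G_\sigma$ is a group. If $\sigma$ is the disjoint union of two cones $\sigma'$ and $\sigma''$, then $G_\sigma=G_{\sigma'}G_{\sigma''}$.*

*Proof.* Let $g\in G_\sigma$. Choose $w$ so that $\gamma=g^w-\mathrm{id}$ is small on some $B_{3\rho}$. Let $\Pi$ be the projection to the weights in $\sigma''$.

By Lemma 2.1, $v\mapsto-\Pi\gamma(y+v)$ is a contraction of the ball $\|v\|\le\rho/2$. Its fixed point defines $h\in G_{\sigma''}$ by $h^w=\mathrm{id}+v$. The map $(gh)^w-\mathrm{id}=v+\gamma(y+v)$ has weights in $\sigma$ and is killed by $\Pi$. Hence $gh\in G_{\sigma'}$.

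The case $\sigma'=\emptyset$ shows that every element has a right inverse, so $G_\sigma$ is a group. In general, $g=(gh)h^{-1}$. ∎

### 2.3. Maps over arcs

Let $A\subsetneq S^1$ be an open arc. A map *over* $A$ is a compatible family of holomorphic maps on sets
$$\{\arg z\in J,\ |z|>R\}\times B_\rho,$$
one for each compact arc $J\subset A$. The numbers $R$ and $\rho$ depend on $J$, and we freely increase $R$ and decrease $\rho$. Limits as $z\to\infty$ are uniform on these sets. *Exponentially small* means $O(e^{-c|z|^r})$ on each of them.

The maps over $A$ that tend to the identity form a group under composition in $y$.

## 3. Riemann–Hilbert correspondence

### 3.1. Systems and normalizations

Let $a_0,\dots,a_r$ be invariant $\mathbb C^2$-valued holomorphic germs at $K$. Assume that the two components of $\lambda=a_0|_K$ are linearly independent over $\mathbb R$. Set
$$a=\sum_{i=0}^ra_i(y)z^{r-1-i},\qquad Q=\sum_{i<r}a_i(y)\frac{z^{r-i}}{r-i}+a_r(y)\log z .$$
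The *model* is $dy/dz=X_0:=a(z,y)\cdot y$. Let $D=\partial_z+X_0\,\partial_y$ be the derivative along it. It preserves weights and kills invariant functions of $y$.

**Definition 3.1.** A *gauge transformation* is a map $g(z,y)$, holomorphic near $\{\infty\}\times K$, with $g(\infty,y)=y$.

A system $dy/dz=X(z,y)$ is *of type $X_0$* if a gauge transformation takes it to $X_0+f$, where $f$ is holomorphic near $\{\infty\}\times K$ and $f=O(z^{-4r-1})$.

A *normalization* of $X$ over $A$ is a map $\Phi$ over $A$ that tends to the identity and satisfies $D\Phi=X(z,\Phi)$.

If $X$ is conjugate to $X_0$ by a formal series $y+\sum_{i\ge1}g_i(y)z^{-i}$ with holomorphic coefficients, truncation shows that it is of type $X_0$. The converse is in Remark 3.9.

Put $\ell(\theta)=\operatorname{Re}(e^{\mathrm ir\theta}\lambda)\in\mathbb R^2\setminus\{0\}$. This vector turns monotonically, $r$ times in all. For a nonempty open convex cone $\Gamma\subsetneq\mathbb R^2$, a *$\Gamma$-arc* is a component of $\ell^{-1}(\Gamma)$. We set
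$$\Gamma^\vee=\{k\in L:\langle k,\nu\rangle>0\text{ for all }\nu\in\Gamma\}.$$
Over a compact subarc of a $\Gamma$-arc,
$$\operatorname{Re}\langle k,Q(z,y)\rangle\ge c|k||z|^r\qquad(k\in\Gamma^\vee).\tag{3.1}$$

### 3.2. Automorphisms of the model

Fix a $\Gamma$-arc $A$ and a branch of $\log z$ on it.

**Lemma 3.2.** *Let $F$ be a function over $A$ with $DF=0$, or a map over $A$ with $DF=a\cdot F$. If $F$ has a limit $F_\infty(y)$, then*
$$F=F_\infty+\sum_{k\in\Gamma^\vee}e^{-\langle k,Q\rangle}\gamma_k(y),$$
*where $\gamma_k$ has weight $k$ and $|\gamma_k|\le M^{|k|}$ on a common $B_\rho$. In particular, $F-F_\infty$ is exponentially small.*

*Proof.* In both cases $\partial_zF_k+\langle k,a\rangle F_k=0$, so $F_k=e^{-\langle k,Q\rangle}\gamma_k(y)$.

If $k\notin\Gamma^\vee\cup\{0\}$, then $\langle k,\ell(\theta)\rangle<0$ for some $\theta\in A$. On that ray the exponential is unbounded for $y$ near $K$. Since $F_k$ is bounded, $\gamma_k=0$.

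Evaluation at one value of $z$ gives the bound on the other $\gamma_k$. Then (3.1) gives the exponential smallness and $\gamma_0=F_\infty$. ∎

For $g\in G_{\Gamma^\vee}$, define a map over $A$ by
$$\tilde g=e^{\Delta}\cdot\eta,\qquad\eta=g^{Q(z,y)}(y),\qquad\Delta=Q(z,\eta)-Q(z,y).\tag{3.2}$$
By (3.1), $\tilde g-\mathrm{id}$ is exponentially small.

**Proposition 3.3.** *The map $g\mapsto\tilde g$ is an isomorphism from $G_{\Gamma^\vee}$ to the group of normalizations of $X_0$ over $A$. For a cone $\sigma\subset\Gamma^\vee$, we have $g\in G_\sigma$ if and only if $\tilde g-\mathrm{id}$ has weights in $\sigma$.*

*Proof.* In (3.2) we have $D\eta=a(z,y)\cdot\eta$. Since the $a_i$ are invariant, $D\Delta=a(z,\eta)-a(z,y)$. Hence $D\tilde g=a(z,\tilde g)\cdot\tilde g$.

Conversely, let $\Phi$ normalize $X_0$. Lemma 3.2, applied to $a_i\circ\Phi$, shows that $\Delta=Q(z,\Phi)-Q(z,y)$ is exponentially small. So $\eta=e^{-\Delta}\cdot\Phi$ tends to the identity, and it satisfies $D\eta=a(z,y)\cdot\eta$. By Lemma 3.2, $\eta=g^{Q}(y)$ for a unique $g$. Since $Q(z,\Phi)=Q(z,\eta)$, we get $\Phi=\tilde g$.

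These two constructions are mutually inverse. Both preserve the condition on weights, by Lemma 2.1.

Finally, put $w=Q(z,y)$ and $w'=Q(z,h^w(y))$. Then $\tilde h(y)=e^{w'-w}\cdot h^w(y)$. By (2.1),
$$\tilde g(\tilde h(y))=e^{Q(z,g^wh^w(y))-w'}\cdot e^{w'-w}\cdot g^wh^w(y)=\widetilde{gh}(y).\qquad∎$$

### 3.3. Existence of normalizations

Let $X$ be of type $X_0$.

**Proposition 3.4.** *If $\Gamma$ is spanned by two linearly independent integer vectors, then $X$ has a normalization over every $\Gamma$-arc.*

The proof is in Appendix A.

**Corollary 3.5.** *The same holds for the four half-planes $\{\pm\nu_i>0\}$.*

*Proof.* By symmetry, take $\Gamma=\{\nu_1>0\}$. It is the union of the cones $\Gamma_\pm=\{\nu_1>0,\ \nu_1\pm\nu_2>0\}$. Choose normalizations $\Phi_\pm$ over the corresponding subarcs.

By Proposition 3.3, $\Phi_+^{-1}\Phi_-=\tilde g$, where $g$ has weights in $\{|k_2|\le k_1\}$. By Lemma 2.3, $g=g_+g_-$, with weights in $\{0\le k_2\le k_1\}$ and $\{-k_1\le k_2<0\}$ respectively. These cones lie in $\Gamma_+^\vee$ and $\Gamma_-^\vee$. So $\Phi_+\tilde g_+$ and $\Phi_-\tilde g_-^{-1}$ are normalizations over the two subarcs, and they agree on the overlap. ∎

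### 3.4. Stokes data

List the arcs of Corollary 3.5 in cyclic order as $A_j$, $j\in\mathbb Z/4r$. The arc $A_j$ belongs to a half-plane $\{\langle e_j,\nu\rangle>0\}$, where $e_j\in\{(\pm1,0),(0,\pm1)\}$ and $e_{j+4}=e_j$. These arcs cover $S^1$, and only consecutive ones meet. Fix a branch of $\log z$ on each $A_j\cap A_{j+1}$, and set
$$\sigma_j=\mathbb Z_{>0}\,e_j+\mathbb Z_{\ge0}\,e_{j+1},\qquad\tau_j=\mathbb Z_{>0}\,e_j .$$

**Theorem 3.6.** *There is a unique family of normalizations $\Phi_j$ of $X$ over $A_j$ such that*
$$\Phi_{j+1}=\Phi_j\circ\tilde S_j\quad\text{with }S_j\in G_{\sigma_j}.\tag{3.3}$$

*Proof.* Choose any normalizations $\Phi_j$. By Proposition 3.3, $\Phi_j^{-1}\Phi_{j+1}=\tilde T_j$ with $T_j\in G_{\sigma_j\cup\tau_{j+1}}$. All other choices are $\Phi_j\tilde g_j$ with $g_j\in G_{\tau_j}$. By the last assertion of that proposition, this description holds for any branch of $\log z$.

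A sum of elements of $\sigma_j\cup\tau_{j+1}$ lies in $\tau_{j+1}$ only if every summand does. Hence deleting the weights in $\sigma_j$ is a homomorphism
$$\pi_j:G_{\sigma_j\cup\tau_{j+1}}\to G_{\tau_{j+1}},$$
and its kernel $G_{\sigma_j}$ contains $G_{\tau_j}$. Therefore $\pi_j(g_j^{-1}T_jg_{j+1})=\pi_j(T_j)g_{j+1}$. Condition (3.3) holds exactly when $g_{j+1}=\pi_j(T_j)^{-1}$ for every $j$. ∎

We call $(S_j)$ the *Stokes data* of $X$.

**Remark 3.7.** Let $\theta_j$ be the midpoint of $A_j\cap A_{j+1}$. Suppose that normalizations $\Phi_j$ are given only near $[\theta_{j-1},\theta_j]$, and that (3.3) holds near each $\theta_j$. Then $\Phi_{j+1}\tilde S_j^{-1}$ and $\Phi_{j-1}\tilde S_{j-1}$ extend $\Phi_j$ to $A_j$. So these $S_j$ are the Stokes data.

**Theorem 3.8.** *The Stokes data define a bijection from the set of gauge classes of systems of type $X_0$ to $\prod_{j=1}^{4r}G_{\sigma_j}$.*

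**Remark 3.9.** The differences $\Phi_{j+1}-\Phi_j$ are exponentially small. By the Ramis–Sibuya theorem [RS], the $\Phi_j$ have a common asymptotic expansion in $1/z$ of Gevrey class $1/r$, with coefficients holomorphic on a fixed $B_\rho$. It is a formal conjugacy from $X_0$ to $X$.

## 4. A proof of Theorem 3.8

### 4.1. Injectivity

If a gauge transformation $g$ takes $X$ to $X'$, uniqueness in Theorem 3.6 gives $\Phi_j'=g\Phi_j$. Hence the Stokes data agree, and $g$ is unique.

Conversely, suppose that the Stokes data agree. Then the maps $\Phi_j'\Phi_j^{-1}$ glue to a holomorphic map on $\{|z|>R\}\times B_\rho$ that tends to the identity. It extends to $z=\infty$ and takes $X$ to $X'$.

### 4.2. Surjectivity

This is a gluing argument of Malgrange–Sibuya type. For small $\delta>0$, set
$$V_j=\{|z|>R,\ \theta_{j-1}-\delta<\arg z<\theta_j+\delta\},\qquad W_j=V_j\cap V_{j+1}.$$
Choose a partition of unity $\chi_j(\arg z)$ subordinate to $(V_j)$ and symmetric under rotation by $2\pi/r$.

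We first solve the additive problem. Let $f_j$ be holomorphic on $W_j\times B_\rho$ with $|z^{5r+1}f_j|\le M$. The functions $\varphi_j=\chi_{j+1}f_j-\chi_{j-1}f_{j-1}$ satisfy $\varphi_j-\varphi_{j+1}=f_j$. So $\psi=z^{5r}\partial_{\bar z}\varphi_j$ is independent of $j$, and $|\psi|\le CM|z|^{-2}$. Put
$$u_j=\varphi_j-\frac{z^{-5r}}{\pi}\int_{|t|>R}\frac{\psi(t,y)}{z-t}\,d\operatorname{area}(t).$$
The $u_j$ are holomorphic and depend linearly on $(f_j)$. They satisfy
$$u_j-u_{j+1}=f_j,\qquad|z^{5r}u_j|\le CM/R,$$
where $C$ is independent of $R$ by scaling.

Now take arbitrary $S_j\in G_{\sigma_j}$. For small $\rho$, the maps $\varepsilon_j=\tilde S_j-\mathrm{id}$ and their $y$-derivatives are exponentially small on $W_j\times B_{2\rho}$. Apply the linear operator above to $f_j=\varepsilon_j(z,y+u_{j+1})$. For large $R$ this defines a contraction of the ball $\max_j\sup|z^{5r}u_j|\le1$. At its fixed point, the maps $\Theta_j=\mathrm{id}+u_j$ satisfy $\Theta_j=\tilde S_j\circ\Theta_{j+1}$.

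Since $\tilde S_j$ preserves $X_0$, the system
$$X=(\partial_y\Theta_j)^{-1}\big(X_0(z,\Theta_j)-\partial_z\Theta_j\big)$$
is independent of $j$. Cauchy's inequalities on smaller domains give $X-X_0=O(z^{-4r-1})$. Thus $X$ is of type $X_0$. The maps $\Theta_j^{-1}$ are normalizations satisfying (3.3). By Remark 3.7, the Stokes data of $X$ are $(S_j)$. ∎

## 5. Hamiltonian systems

### 5.1. Setting

Take $y=(q_1,q_2,p_1,p_2)$, $K=\{0\}$ and $\omega=\sum dq_i\wedge dp_i$. The torus acts by $(e^{w_i}q_i,e^{-w_i}p_i)$, so the invariant germs form $\mathbb C\{I_1,I_2\}$. We consider
$$\frac{dq}{dz}=\partial_pH,\qquad\frac{dp}{dz}=-\partial_qH,$$
with $H$ as in §1.5 and $\lambda_1/\lambda_2\notin\mathbb R$. Terms of $H$ that depend only on $z$ are ignored.

We use Moser's theorem [Mo] (see also [Br, Gi]): under this condition on the exponents, a holomorphic symplectic change of coordinates takes $H_0$ to a function $h_0(I)$ with $\nabla h_0(0)=\lambda$. We assume that this change has been made.

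**Lemma 5.1.** *A symplectic gauge transformation takes $H$ to $h+O(z^{-4r-1})$, where $h=\sum_{i=0}^rh_i(I)z^{r-1-i}$. The model $X_0=\nabla_Ih\cdot y$ is determined by the gauge class of the system.*

*Proof.* For $i\ge1$, the time-one flow of $z^{-i}\chi(y)$ leaves $H_0,\dots,H_{i-1}$ unchanged and adds $\{h_0,\chi\}$ to $H_i$. On weight $k$, this bracket is multiplication by $\pm\langle k,\nabla h_0\rangle$, whose modulus is at least $c|k|$ near $0$. So we can successively make $H_i=h_i(I)$ for $i<5r$. The terms with $r<i<5r$ are then removed by substituting $e^{\nabla_I\chi}\cdot y$ for $y$, where $\chi=\sum_{r<i<5r} h_iz^{r-i}/(r-i)$.

Suppose that a gauge transformation $g$ takes $X_0$ to another such model, with data $a'$ and $Q'$. As in Proposition 3.3, the map $\eta=e^{Q'(z,y)-Q'(z,g)}\cdot g$ tends to the identity and satisfies $D\eta=a'\cdot\eta$. Its weight $0$ part is $e^{Q'-Q}\cdot\gamma(y)$ for some $\gamma$. This can tend to $y$ on a sector only if $Q'=Q$. ∎

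### 5.2. Symplectic Stokes data

Call $g\in G_\sigma$ *symplectic* if $g^w$ is symplectic for deep $w$. By the weight decomposition, this condition does not depend on $w$.

It is equivalent to $\tilde g$ being symplectic. Indeed, fix $(z,y_0)$ and put $w=Q(z,y_0)$. By (2.1), near $y_0$ the map $\tilde g$ is the conjugate of $g^w$ by $y\mapsto e^{Q(z,y)-w}\cdot y$. The latter map is the Hamiltonian flow of a function of $I$.

**Lemma 5.2.** *For a Hamiltonian system, all $\Phi_j$ and $S_j$ are symplectic.*

*Proof.* Put $\omega_j=\Phi_j(z,\cdot)^*\omega$ and $\Psi_z(y)=e^{Q(z,y)}\cdot y$. The flow of $X_0$ preserves $\omega_j$, so the germ $\beta=\Psi_z^*\omega_j$ at $0$ is independent of $z$.

The differential of $\Psi_z^{-1}$ is $\xi\mapsto e^{-Q}\cdot(\xi-d_yQ(\xi)\cdot y)$. Hence
$$(\omega_j)_k=(\Psi_z^{-1})^*\beta_k=e^{-\langle k,Q\rangle}P_k,$$
where $P_k$ is a polynomial in $z$ and $\log z$ whose coefficients are holomorphic forms. Such a polynomial vanishes if it tends to zero on a ray. Since $\omega_j\to\omega$, we get $P_0=\omega$, and $P_k=0$ for $k\notin\tau_j\cup\{0\}$.

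Thus $\omega_j-\omega$ has weights in $\tau_j\subset\sigma_j$. Since $\omega_{j+1}=\tilde S_j^*\omega_j$, the weights of $\omega_{j+1}-\omega$ lie in $\sigma_j$ as well. They also lie in $\tau_{j+1}$, which is disjoint from $\sigma_j$. So $\omega_{j+1}=\omega$ for every $j$. ∎

**Lemma 5.3.** *The symplectic elements of $G_\sigma$ are in bijection with the space $\mathbb C\{q,p\}_\sigma$ of convergent series with weights in $\sigma$.*

*Proof.* A function of weight $k$ vanishes at $0$ to order at least $|k_1|+|k_2|$. By the Schwarz lemma, the bound in Definition 2.2 is therefore equivalent to convergence near $0$.

Write $g=(q',p')$. Define $g_2$ by $g_2^{-1}=(q,p')$, and put $g_1=gg_2$. This is the unique way to write $g=g_1g_2^{-1}$ with $g_1=(q+\alpha,p)$ and $g_2=(q,p+\beta)$ in $G_\sigma$.

The element $g$ is symplectic exactly when $\alpha\,dp+\beta\,dq$ is closed. In that case this form is $ds$ for a unique $s\in\mathbb C\{q,p\}_\sigma$, and every such $s$ occurs. ∎

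### 5.3. Classification

**Theorem 5.4.** *Fix $h$. The generating functions of the Stokes data give a bijection from the symplectic gauge classes of Hamiltonians with normal form $h$ to*
$$\prod_{j=1}^{4r}\mathbb C\{q,p\}_{\sigma_j}\simeq\big(\mathbb C\{q,p\}/\mathbb C\{I_1,I_2\}\big)^r.$$

*Proof.* The last identification holds because four consecutive $\sigma_j$ partition $L\setminus\{0\}$. The gauge transformation constructed in §4.1 is symplectic by Lemma 5.2, which proves injectivity.

Given symplectic $S_j$, take $X$ and $\Theta_j$ from §4.2. The forms $\Theta_j^*\omega$ glue to a family $\omega_z$ preserved by $X$. This family is holomorphic at $z=\infty$, where it equals $\omega$. The Darboux theorem with a holomorphic parameter gives a gauge transformation $g$ with $g^*\omega_z=\omega$. The transformed system preserves $\omega$, so it is Hamiltonian. It has Stokes data $(S_j)$, and its normal form is $h$ by Lemma 5.1. ∎

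In particular, write $\Phi_j=\sum\phi_{\alpha\beta}(z)q^\alpha p^\beta$. We obtain the general solution as a four-parameter transseries
$$y(z)=\sum_{\alpha,\beta\in\mathbb N^2}\phi_{\alpha\beta}(z)\,\xi^\alpha\eta^\beta\,e^{\langle\alpha-\beta,Q\rangle},\tag{5.1}$$
where $Q$ is evaluated at $I_i=\xi_i\eta_i$. Over a compact subarc of $A_j$, it converges whenever $|z|>R$ and $|\xi_ie^{Q_i}|,|\eta_ie^{-Q_i}|<\rho$.

The existence of symplectic normalizations for $n=1$ and any $r$ follows in the same way, with the second factor of $T$ acting trivially.

### 5.4. Dependent exponents

**Theorem 5.5.** *Let $\lambda_1,\dots,\lambda_n\in\mathbb C^*$ be linearly dependent over $\mathbb R$. After changing some of their signs, there is $f\in\mathbb C\{q\}$ with the following property. The Hamiltonian*
$$H=h+z^{-2}f(q),\qquad h=\sum_i(\lambda_i+z^{-1})q_ip_i,$$
*is conjugate to $h$ by a formal symplectic series in $1/z$ with coefficients holomorphic on a fixed polydisc, but it has no normalization over any arc.*

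The substitution $z\mapsto z^r/r$ gives examples for every $r$.

*Proof.* We may assume $\sum c_i\lambda_i=0$ with $c_i\ge0$ and $c_1>0$. By Dirichlet's theorem, there are $t_m\to\infty$ and $k^{(m)}\in\mathbb N^n$ with $k^{(m)}-t_mc\to0$. Let $E$ consist of the vectors $k^{(m)}\pm(1,0,\dots,0)$ for large $m$, and put $f=\sum_{k\in E}q^k$.

For $k\in E$, write $\lambda_k=\sum k_i\lambda_i$ and $b=\sum k_i$. Along the two sequences, $b\to\infty$ and $\lambda_k\to\pm\lambda_1$. The equation
$$u'+(\lambda_k+b/z)u=-z^{-2}\tag{5.2}$$
has the solution
$$u_k=(b-2)!\,(-\lambda_k)^{1-b}z^{-b}\sum_{i=0}^{b-2}\frac{(-\lambda_kz)^i}{i!}.$$
Its coefficient of $z^{-2-l}$ is $O(b^l)$ for fixed $l$. So $p\mapsto p+\partial_q\sum_{k\in E}u_kq^k$ is the required formal conjugacy.

Suppose that a normalization exists over some arc. It maps $\{p=0\}$ to an invariant graph $p=g(z,q)$, with $g$ bounded on a sector times a polydisc. By invariance, the coefficient of $q^k/q_1$ in $g_1$ is $k_1$ times a solution of (5.2). By Cauchy's inequalities, this solution is bounded by $C^b$.

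Choose a ray of the sector and one of the two sequences so that eventually $\operatorname{Re}(\lambda_kz)<0$ on the ray. Then $u_k$ is the only bounded solution, and so $|u_k(z)|\le C^b$. But for fixed $z$, the finite sum in $u_k$ tends to $e^{\mp\lambda_1z}\ne0$. The factor $(b-2)!$ gives a contradiction. ∎

### 5.5. An example

The fourth order equation of the first Painlevé hierarchy,
$$u''''-20uu''-10u'^2+40u^3+t=0,$$
has the Hamiltonian $P_1U_2+\frac12P_2^2-10U_1U_2^2-10U_1^4-tU_1$, with $U_1=u$. Make the symplectic substitution
$$t=-40z^{12},\quad U_1=z^4+z^{-3}q_1,\quad U_2=z^{-1}q_2,\quad P_1=z^3p_1,\quad P_2=zp_2 .$$
It gives
$$H=-480z^{13}\big(p_1q_2+\tfrac12p_2^2-10q_2^2-60q_1^2+O(z^{-7})\big).$$
The eigenvalues of the quadratic Hamiltonian in brackets satisfy $\mu^2=10\pm\mathrm i\sqrt{20}$, so $\lambda_1/\lambda_2\notin\mathbb R$. Hence Theorem 5.4 and (5.1) apply with $r=14$.

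## 6. Resonant singularities in dimension three

### 6.1. Setting

Let $0$ lie in the interior of the convex hull of $\mu_1,\mu_2,\mu_3$, and assume that there is a resonance. The integer relations among the $\mu_i$ are then the multiples of one primitive $\beta\in\mathbb Z_{>0}^3$. Put
$$u=x^\beta,\qquad d=\beta_1+\beta_2+\beta_3,\qquad V_F=\sum_iF_ix_i\partial_{x_i}.$$

A *normal form* is a $\mathbb C^3$-valued polynomial $F^0(u)$ of degree at most $\kappa$ with
$$F^0(0)=\mu,\qquad\beta\cdot F^0=u^\kappa,\qquad F^0_3\equiv\mu_3\bmod u^\kappa .$$
A field $V_F$ is *prepared* if $F=F^0+u^{5\kappa}f$, where $f$ is holomorphic and $\beta\cdot f=0$. Then $V_Fu=u^{\kappa+1}$.

Choose a group isomorphism $y\mapsto x(y)$ from $(\mathbb C^*)^2$ to $\{u=1\}$. Take the weights $(1,0),(0,1)$, and let $K$ be the unit torus. With $x=z^{-1}x(y)$ and $r=\kappa d$, the orbits of a prepared field satisfy
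$$\frac{\mathrm d}{\mathrm dz}\log x(y)=-z^{r-1}\big(d\cdot F-u^\kappa(1,1,1)\big),\qquad u=z^{-d}.\tag{6.1}$$
For $F=F^0$ this is a model $X_0$ as in §3.1, because the $\mu_i$ span $\mathbb C$ over $\mathbb R$. For general $F$ it is of type $X_0$, so it has Stokes data $(S_j)$.

**Theorem 6.1.**

1. *Every germ with eigenvalues $\mu$ and no nonconstant formal first integral is orbitally equivalent to a prepared field.*
2. *Fix $F^0$. The data $(S_1,\dots,S_{4\kappa})$ give a bijection from the prepared fields, modulo conjugacies that are tangent to the identity and preserve $u$, to $\prod_{j=1}^{4\kappa}G_{\sigma_j}$.*
3. *Two such fields are orbitally equivalent by a map whose linear part is diagonal and preserves $u$ if and only if there is $w\in\mathbb C^2$ with $S_j'=S_j^w$ for all $j$.*

Part (1) is a preparation theorem of Dulac type, as in [St1].

### 6.2. Removing Laurent monomials

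Let $\mathcal L$ be the ring of series $\sum_{\alpha\in\mathbb Z^3}c_\alpha x^\alpha$ that are holomorphic in $(z,y)$ near $\{\infty\}\times K$. The *degree* of $x^\alpha$ is $\deg\alpha=\alpha_1+\alpha_2+\alpha_3$, and the *order* of a series is its least degree. We write $xe^\varphi=(x_ie^{\varphi_i})_i$.

**Lemma 6.2.** *Let $M\ge1$, and let $R\in\mathcal L^3$ have order at least $Md$. There are $\varphi\in\mathcal L^3$ of order at least $Md$ and $G\in u^M\mathbb C\{x\}^3$ such that $x\mapsto xe^\varphi$ takes $V_{F^0+G}$ to $V_{F^0+R}$. If $R$ is holomorphic at $0$, so is $\varphi$. If $\beta\cdot R=0$, then $\beta\cdot\varphi=\beta\cdot G=0$.*

*Proof.* Let $E$ be the set of $\alpha\notin M\beta+\mathbb N^3$ with $\deg\alpha\ge Md$. It contains no multiple of $\beta$, and its directions do not accumulate at $\pm\beta$. So $|\alpha\cdot\mu|\ge c|\alpha|$ on $E$.

We seek $\varphi$ supported in $E$. The conjugacy equation is
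$$V_\mu\varphi+G=-V_{F^0-\mu+G}\,\varphi+F^0(ue^{\beta\cdot\varphi})-F^0(u)+R(xe^\varphi).$$
Use the algebra norm $\sum|c_\alpha|\varepsilon^{\deg\alpha}e^{\eta|\alpha|}$ with a fixed small $\eta>0$. Every $\psi$ of order at least $Md$ is uniquely of the form $V_\mu\varphi+G$. The norms of $\varphi$, $x_i\partial_{x_i}\varphi$ and $G$ are at most $C\|\psi\|$, with $C$ independent of $\varepsilon$.

As $\varepsilon\to0$, the norms of $u$, $F^0-\mu$ and $R$ tend to zero, also with $2\eta$ in place of $\eta$. Hence the right side is a contraction of a small ball in $\psi$. Under the respective hypotheses on $R$, it preserves the subspace of power series and the subspace $\beta\cdot\psi=0$. ∎

### 6.3. Proof of Theorem 6.1

(1) For each $i$, there is $\theta$ such that $e^{\mathrm i\theta}\mu_i$ has positive real part and the other two rotated eigenvalues have negative real part. The stable manifold theorem gives three transverse invariant analytic surfaces. Straightening them puts the germ in the form $V_F$.

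Poincaré–Dulac steps $x\mapsto xe^\varphi$ make $F$ a function of $u$ up to arbitrarily high order. Since there is no formal first integral, $\beta\cdot F(u)$ has a finite order $\kappa$ in $u$. We normalize this function of $u$ in four steps.

- Divide by $F_3(u)/\mu_3$.
- Multiply $x_1$ by a unit depending on $u$, to reach the one-dimensional normal form $\dot u=u^{\kappa+1}/(1+cu^\kappa)$.
- Multiply the field by $1+cu^\kappa$.
- Remove the terms of degree greater than $\kappa$ in $u$, which now lie in $\beta^\perp$, by a change $x\mapsto xe^{\chi(u)}$.

The remainder still has arbitrarily high order. Lemma 6.2 gives $F=F^0+u^{6\kappa}f$. Division by $1+u^{5\kappa}\beta\cdot f$ gives a prepared field.

(2) The covering $(z,y)\mapsto x$ has the deck transformation $\delta$ that multiplies $z$ and $x(y)$ by $e^{2\pi\mathrm i/d}$. It preserves (6.1), acts on $y$ through $T$, and maps $A_j$ to $A_{j+4\kappa}$. By Theorem 3.6,
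$$\tilde S_{j+4\kappa}=\delta\tilde S_j\delta^{-1}.\tag{6.2}$$

A conjugacy as in (2) is a gauge transformation, so it preserves the data. Conversely, let $V_F$ and $V_{F'}$ have the same data. The gauge transformation between them is unique, so it commutes with $\delta$. It therefore has the form $xe^\varphi$, with $\varphi\in\mathcal L^3$ of positive order, and
$$V_F\varphi=F'(xe^\varphi)-F(x).$$
Suppose that $\varphi$ contains a monomial $x^\alpha$ with a negative exponent, and take one of least degree. In that degree, only $V_\mu\varphi$ can contribute such monomials to the equation. So $\alpha\cdot\mu=0$, and $\alpha$ is a positive multiple of $\beta$. This is a contradiction. Hence $\varphi$ is a power series. It converges on a torus $|x_i|=\varepsilon$, and therefore near $0$.

For surjectivity, extend arbitrary $S_1,\dots,S_{4\kappa}$ by (6.2). The contraction in §4.2 commutes with $\delta$, so the resulting system is $\delta$-invariant. It is (6.1) for $F=F^0+R$, where $R\in\mathcal L^3$ has order at least $5\kappa d$ and $\beta\cdot R=0$. Lemma 6.2 gives a gauge equivalent prepared field.

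(3) The linear map $e^w$ takes a prepared field with data $(S_j)$ to one with data $(S_j^w)$. For small $w$, this follows from Remark 3.7 applied to $e^w\Phi_je^{-w}$. It follows for all $w$ by connectedness. By (2), it remains to replace an orbital equivalence $\phi$ from $V$ to $V'$ by a conjugacy that preserves $u$ and has diagonal linear part.

Write $V(f\circ\phi)=U\,(V'f)\circ\phi$, where $U(0)=1$. The map $\phi$ preserves the three stable manifolds, so $x_3\circ\phi=x_3h$ with $h$ a unit. Hence
$$\mu_3(U-1)\equiv V(\log h)\pmod{u^\kappa}.$$
For holomorphic $f$, the series $Vf$ contains no monomial $u^l$ with $l<\kappa$. So the same is true of $U-1$.

Put $Y=(u\circ\phi)^{-\kappa}-u^{-\kappa}$, so that $VY=-\kappa(U-1)$. Write $Y=\sum_{l=1}^\kappa c_lu^{-l}+Y'$, where $Y'$ contains no monomial $u^{-l}$. Since $Vu^{-l}=-lu^{\kappa-l}$, the series $VY'$ is holomorphic. The least degree argument of (2) shows that $Y'$ is holomorphic. Comparing coefficients of $u^{\kappa-l}$ then gives $c_l=0$.

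Thus $Y$ is holomorphic, and $\phi'(x)=\exp(\kappa^{-1}Y(x)V')(\phi(x))$ is an orbital equivalence that preserves $u^{-\kappa}$. Its linear part is diagonal and preserves $u$, so $u\circ\phi'=u$. Since $Vu=V'u=u^{\kappa+1}$, it is a conjugacy. ∎

## Appendix A. Proof of Proposition 3.4

### A.1. The domain

We may assume $X=X_0+O(z^{-4r-1})$. Use the variable $s=z^r/r$, with the branch of $z$ determined by the given arc. The system becomes
$$dy/ds=b(s,y)\cdot y+f(s,y),\qquad b=\partial_sQ,\qquad f=O(s^{-5}).$$
From now on $D=\partial_s+(b\cdot y)\partial_y$.

Let $\xi$ be the unit bisector of the sector $\Sigma=\{s:\operatorname{Re}(\lambda s)\in\Gamma\}$, whose opening is less than $\pi$. Set
$$s_0=R\xi,\qquad P=\{\operatorname{Re}(s/\xi)>R/2\},\qquad\nu_y(s)=\operatorname{Re}\big(Q(s,y)-Q(s_0,y)\big).$$
For small $\rho$ and large $R$, the function $b$ is as close to $\lambda$ as we wish on $P\times B_{3\rho}$. We fix such a $\rho$. All constants below are independent of $R$.

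The difference $\nu_y(s)-\operatorname{Re}(\lambda(s-s_0))$ has a small Lipschitz constant on the convex set $P$. So $\nu_y$ is uniformly bi-Lipschitz.

For $s'\in\overline\Sigma$, the contraction principle solves $\nu_y(s)=\operatorname{Re}(\lambda s')$ in the disc $|s-s_0-s'|\le c|s'|$, which lies in $P$ for small $c$. Thus the inverse $s_y$ of $\nu_y$ is defined on $\overline\Gamma$, and $|s_y(\nu)|\asymp R+|\nu|$. Put
$$\Omega=\{(s,y)\in P\times B_\rho:\nu_y(s)\in\Gamma\},\qquad\|g\|_n=\|s^ng\|.$$
The set $\Omega$ is open and $T$-invariant. Its fibers are simply connected and contain the ray $s_0+\mathbb R_{>0}\xi$. For every compact subarc of the given $\Gamma$-arc, $\Omega$ contains a set of the form considered in §2.3.

### A.2. The linear equation

**Lemma A.1.** *On $\mathbb C^N$-valued maps on $\Omega$, the operator $v\mapsto Dv-b\cdot v$ has a linear right inverse $\mathcal T$ with $\|\mathcal Tg\|_2\le C\|g\|_3$.*

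*Proof.* In weight $k$ the equation is $\partial_sv_k+\langle k,b\rangle v_k=g_k$. We solve it by
$$v_k(s,y)=\int^se^{\langle k,Q(t,y)-Q(s,y)\rangle}g_k(t,y)\,dt.$$
The exponential has modulus $e^{\langle k,\nu_y(t)-\nu_y(s)\rangle}$. Let $e,e'\in\mathbb Z^2$ span $\Gamma$, and put $M_k=\sup|s^3g_k|$.

*Case 1: $\langle k,e\rangle\le0$ or $\langle k,e'\rangle\le0$.* Assume the first. Choose $l\in L\setminus\{0\}$ with $\langle l,e\rangle=0$, and let $t(\tau)$ solve
$$dt/d\tau=\mathrm i/\langle l,b(t,y)\rangle,\qquad t(0)=s.$$
Then $\langle l,\nu_y(t)\rangle$ is constant. For a suitable sign of $l$, the point $\nu_y(t)$ moves in the direction $e$, with speed bounded above and below. So the path stays in the fiber of $\Omega$ for all $\tau\ge0$, and $|t(\tau)|\ge c(|s|+\tau)$.

We integrate from infinity along this path. The exponential has modulus at most $1$, so $|v_k|\le CM_k|s|^{-2}$. For fixed $\tau$, the point $t(\tau)$ is holomorphic in $(s,y)$ and invariant. Hence $v_k$ is holomorphic of weight $k$. It solves the equation, because the paths are vertical half-lines in the coordinate $\langle l,Q\rangle$ and the integrand tends to zero along them.

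*Case 2: both pairings are positive.* They are integers, so they are at least $1$. Hence $\langle k,\nu\rangle\ge c|\nu|$ on $\Gamma$, with $c$ independent of $k$.

We integrate from $s_0$ along the image under $s_y$ of the segment $[0,\nu]$, where $\nu=\nu_y(s)$. This gives
$$|v_k|\le CM_k\int_0^{|\nu|}e^{-c(|\nu|-x)}(R+x)^{-3}\,dx\le CM_k|s|^{-3}.$$
The integrand is bounded near $s_0$, so the integral is independent of the path. Locally in $(s,y)$, we may use a fixed segment of the ray $s_0+\mathbb R_{>0}\xi$, then a fixed compact path, then a short segment ending at $s$. Hence $v_k$ is holomorphic of weight $k$.

Summing over $k$ proves the lemma. ∎

### A.3. The fixed point

For $\|v\|_2\le1$, set
$$\eta=y+v,\qquad\Delta=Q(s,\eta)-Q(s,y),\qquad\Phi=e^\Delta\cdot\eta,$$
$$\tilde f=e^{-\Delta}\cdot f(s,\Phi),\qquad\mathcal N(v)=\tilde f-dQ(\tilde f)\cdot\eta .$$
Here $dQ$ is the $y$-differential of $Q$ at $(s,\eta)$.

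The functions $Q/s$ and $s^5f$ are bounded. For large $R$, Lemma 2.1 therefore bounds successively
$$\|\Delta\|_1,\qquad\|\Phi-y\|_1,\qquad\|\tilde f\|_5,\qquad\|\mathcal N(v)\|_4$$
by a constant. It also shows that each of these four expressions, in the indicated norm, is uniformly Lipschitz in $v$ for $\|\cdot\|_2$.

Since $\|\cdot\|_3\le CR^{-1}\|\cdot\|_4$, the map $\mathcal T\mathcal N$ is a contraction of the ball $\|v\|_2\le1$ for large $R$. Its fixed point satisfies
$$D\eta=b(s,y)\cdot\eta+\tilde f-dQ(\tilde f)\cdot\eta .$$
By invariance, $dQ(w\cdot\eta)=0$ for every $w$. Hence $D\Delta=b(s,\eta)-b(s,y)+dQ(\tilde f)$, and
$$D\Phi=e^\Delta\cdot\big(D\eta+D\Delta\cdot\eta\big)=e^\Delta\cdot\big(b(s,\eta)\cdot\eta+\tilde f\big)=b(s,\Phi)\cdot\Phi+f(s,\Phi).$$
As $\Phi-y=O(1/s)$, the map $\Phi$ is a normalization. ∎
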